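\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bdry}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[$\rho$-invariants of links from weighted push-offs]{Computing $\rho$-invariants of links from weighted push-offs, with an application to the twist knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davis expressed the abelian $\rho$-invariants of zero surgery on a link with vanishing linking numbers in terms of the Cimasoni--Florens signature. We give a short proof, starting from the definition of that signature by linking numbers. As an application of the method, we compute the metabelian $\rho$-invariant of the twist knots exactly. This removes all of the possible exceptions in Davis's linear independence theorem other than the figure eight knot.
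\end{abstract}

\maketitle

\section{Introduction}

The $\rho$-invariants of zero surgery are a basic source of obstructions in knot concordance. For a knot, the abelian ones are values and averages of the Tristram--Levine signature \cite[Proposition 5.1]{COT2}. Davis \cite{D2} proved the corresponding formulas for links with zero pairwise linking, using the signature of Cimasoni and Florens \cite{CF}, and applied them to the twist knots.

The purpose of this paper is to give a simpler proof of these results. It rests on one observation. After rescaling, the coefficients of the Cimasoni--Florens matrix are weights which sum to $1$, and the correspondingly weighted sum of the push-offs of a loop is a twisted boundary. The matrix is then visibly an intersection form. We do not quote any four-dimensional description of the signature. Nor do we need Wall's non-additivity theorem, approximation by finite covers, or continuity properties of the signature function.

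\subsection{Background and statement of results}

Let $L=L_1\cup\dots\cup L_n$ be an oriented link in $S^3$ with meridians $\mu_i$ and zero pairwise linking numbers. Its zero surgery $M(L)$ has $H_1(M(L))=\Z^n$. Write $\T^n=(S^1)^n$ and $\T^n_*=(S^1\setminus\{1\})^n$. For $\omega\in\T^n$, let $\alpha_\omega$ be the character with $\alpha_\omega(\mu_i)=\omega_i$.

We recall the definition of the signature from \cite[Section 2]{CF}. A \textbf{C-complex} for $L$ is a union $S=S_1\cup\dots\cup S_n$ of connected Seifert surfaces for the components which meet only in disjoint \textbf{clasps}. Near a clasp there are coordinates $(x,y,z)$, with $x$ and $y$ increasing in the positive normal directions, in which
\begin{equation}\label{clasp}
S_i=\{x=0,\ z\ge-1\},\qquad S_j=\{y=0,\ z\le1\}.
\end{equation}
Every link has a connected C-complex. The group $H_1(S)$ has a basis of \textbf{loops}, meaning closed curves which follow the $z$-axis whenever they meet a clasp. For $\eps\in\{\pm1\}^n$, let $\gamma^\eps$ be the result of pushing the loop $\gamma$ off each $S_i$ to the side $\eps_i$. Let $A^\eps$ be the matrix $\lk(\gamma^\eps,\delta)$, where $\gamma$ and $\delta$ run over the basis. For $\omega\in\T^n_*$, the \textbf{Cimasoni--Florens signature} $\sigma_L(\omega)$ is the signature of the Hermitian matrix
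\[
H(\omega)=\sum_\eps\prod_{i=1}^n(1-\overline\omega_i^{\,\eps_i})\,A^\eps .
\]

Davis extends $\sigma_L$ to a function $\widehat\sigma_L:\T^n\to\Z$, given by the signature of a doubled link (Definition~\ref{extension}). The following are the two main theorems of \cite{D2}. The first is stated there only for roots of unity.

\begin{theorem}\label{unitary}
For every $\omega\in\T^n$ we have $\rho(M(L),\alpha_\omega)=\widehat\sigma_L(\omega)$. The functions $\widehat\sigma_L$ and $\sigma_L$ agree on $\T^n_*$.
\end{theorem}

Let $A$ be an abelian group of rank $R$ with generators $g_1,\dots,g_n$. Let $\T_A\subseteq\T^n$ consist of those $\omega$ for which $g_i\mapsto\omega_i$ defines a character of $A$, and let $\lambda$ be $R$-dimensional Hausdorff measure on $\T_A$.

\begin{theorem}\label{L2}
If $\phi:H_1(M(L))\to A$ sends $\mu_i$ to $g_i$, then
\[
\rho^{(2)}(M(L),\phi)=\frac1{\lambda(\T_A)}\int_{\T_A}\widehat\sigma_L(\omega)\,d\lambda(\omega).
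\]
\end{theorem}

Cimasoni and Florens proved Theorem~\ref{unitary} when the $\omega_i\ne1$ are roots of unity of a common order \cite[Theorem 6.7]{CF}. Davis's proof starts from their four-dimensional description of $\sigma_L$ \cite[Theorem 6.1]{CF}, which uses branched covers and the $G$-signature theorem. He obtains Theorem~\ref{L2} from the approximation theorem of L\"uck and Schick. The four-dimensional description was extended to all of $\T^n_*$ in \cite{Viro,CFT,CNT}. Toffoli \cite{Tof} then obtained Theorem~\ref{unitary} on $\T^n_*$, together with formulas for other surgeries, using a cut-and-paste formula based on Wall's theorem. Signatures on the full torus are studied further in \cite{CMP,CFP}.

Several of our ingredients are borrowed. Lemma~\ref{weighted} is a form of the relations in the presentation of the Alexander module in \cite{CF}. Lemma~\ref{W} takes the place of the computation in \cite{CFT} of the intersection form of the exterior of a pushed-in C-complex. Cancelling clasps by toral handles comes from \cite[Section 4]{CNT}. The doubled link, and the idea of a cobordism to products $\Sigma\times S^1$, come from \cite{D2}. The Fourier argument is the usual one for knots \cite{COT2}.

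We turn to the application. The twist knot $T_n$ bounds a plumbing of two unknotted annuli with Seifert matrix $\left(\begin{smallmatrix}n&1\\0&-1\end{smallmatrix}\right)$. It has order $2$ or $4$ in the algebraic concordance group exactly when $n>0$ and $4n+1$ is not a square \cite{Lev}. For a knot $K$, let $\rho^1(K)$ be the $L^2$-$\rho$-invariant of $M(K)$ associated to the quotient of $\pi_1M(K)$ by its second derived subgroup. Davis estimates $\rho^1(T_n)$. Combining the estimate with a computer search and results of \cite{D1,Tam}, he shows that the twist knots of algebraic order $2$ are topologically independent, with twelve possible exceptions. We replace the estimate by a formula, which to our knowledge is new.

\begin{theorem}\label{twist}
For $n\ge1$ we have $\rho^1(T_n)=\dfrac{(n-1)^2}{3n}$. The twist knots of algebraic order $2$ or $4$, other than $T_1$, are linearly independent in the topological concordance group.
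\end{theorem}

The exception is necessary, since the figure eight knot $T_1$ has order two. Independence in the smooth concordance group follows from work of Lisca \cite{Lis}.

\subsection{Signatures and $\rho$-invariants}\label{facts}

For a closed oriented 3-manifold $M$, we write $\rho(M,\alpha)$ for the invariant of \cite{APS} associated to a character $\alpha:\pi_1M\to U(1)$. We write $\rho^{(2)}(M,\phi)$ for the invariant of \cite{ChG} associated to a homomorphism $\phi$ to a countable group. Signs are as in \cite{D2}: if the coefficient system is defined on a compact oriented 4-manifold $W$, then
\begin{equation}\label{defect}
\rho(\bdry W,\alpha)=\sigma(W,\alpha)-\sigma(W),\qquad
\rho^{(2)}(\bdry W,\phi)=\sigma^{(2)}(W,\phi)-\sigma(W).
\end{equation}
We use the following standard facts; see \cite{APS}, \cite[Section 5]{COT1} and \cite{LS}.
\begin{itemize}
\item Both invariants change sign with the orientation, and add under disjoint union and connected sum.
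\item We have $\rho(M,\overline\alpha)=\rho(M,\alpha)$, and $\rho^{(2)}(M,\phi)$ depends only on $\ker\phi$.
\item All three signatures add when 4-manifolds are glued along closed 3-manifolds. Each vanishes if the corresponding second homology is carried by the boundary.
\end{itemize}

\subsection{Organization of the paper}

Section~\ref{manifold} builds the 4-manifold on which both formulas depend. Sections~\ref{extend} and~\ref{fourier} deduce Theorems~\ref{unitary} and~\ref{L2}. Section~\ref{product} supplies a vanishing result for $\Sigma\times S^1$. Theorem~\ref{twist} is proved in Section~\ref{application}, which is not needed for the rest.

\section{A 4-manifold whose intersection form is $H(\omega)$}\label{manifold}

We first state the two results that we need.

\begin{lemma}\label{V}
There are closed connected oriented surfaces $\Sigma_i$ and a compact oriented 4-manifold $V$ with
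\[
\bdry V=M(L)\sqcup(\Sigma_1\times S^1)\sqcup\dots\sqcup(\Sigma_n\times S^1),
\]
such that the abelianization $\pi_1M(L)\to\Z^n$ extends over $V$, $\sigma(V)=0$, and $\sigma(V,\alpha_\omega)=\sigma_L(\omega)$ for all $\omega\in\T^n_*$.
\end{lemma}

\begin{proposition}\label{vanish}
Let $\Sigma$ be a closed connected oriented surface. Then $\rho(\Sigma\times S^1,\alpha)=0$ for every character $\alpha$, and $\rho^{(2)}(\Sigma\times S^1,\phi)=0$ for every homomorphism $\phi$ to an abelian group.
\end{proposition}

Together with \eqref{defect}, they show that for all $\omega\in\T^n$ and all $\phi:\Z^n\to A$,
\begin{equation}\label{rhoV}
\rho(M(L),\alpha_\omega)=\sigma(V,\alpha_\omega),\qquad \rho^{(2)}(M(L),\phi)=\sigma^{(2)}(V,\phi).
\end{equation}
In particular,
\begin{equation}\label{open}
\rho(M(L),\alpha_\omega)=\sigma_L(\omega)\quad\text{for }\omega\in\T^n_*.
\end{equation}
Proposition~\ref{vanish} is proved in Section~\ref{product}. The rest of this section proves Lemma~\ref{V}.

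\subsection{Weighted push-offs}

Fix a connected C-complex $S$ and a regular neighborhood $N$ of $S$. Intersection numbers with the $S_i$ define a $\Z^n$-cover of $S^3\setminus L$, trivialized over $S^3\setminus S$. Fix $\omega\in\T^n_*$. In the associated coefficient system $\C_\omega$, a parallel section is multiplied by $\omega_i$ when it crosses $S_i$ positively. Set
\[
p_i^{+}=\frac{\omega_i}{\omega_i-1},\qquad p_i^{-}=\frac{-1}{\omega_i-1},\qquad p_\eps=\prod_ip_i^{\eps_i}.
\]
Since $p_i^++p_i^-=1$ and $p_i^\pm=(1-\omega_i^{\pm1})/|1-\omega_i|^2$, we have
\begin{equation}\label{weights}
\sum_\eps p_\eps=1,\qquad \sum_\eps p_\eps A^\eps=\frac{\overline{H(\omega)}}{\prod_i|1-\omega_i|^2}.
\end{equation}

\begin{lemma}\label{weighted}
For every loop $\gamma$, the cycle $\gamma^\omega=\sum_\eps p_\eps\gamma^\eps$ bounds a 2-chain in $N\setminus L$ with coefficients in $\C_\omega$.
\end{lemma}

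\begin{proof}
Let $I_i$ be a short interval crossing $S_i$ positively, carrying the parallel section whose initial value is $1/(\omega_i-1)$. Its boundary $m_i$ consists of the two endpoints with weights $p_i^+$ and $p_i^-$.

Along an arc $\beta$ of $\gamma$ which lies in $S_i$ away from the clasps, $\gamma^\eps$ depends only on $\eps_i$. So $\gamma^\omega$ is $m_i\times\beta$ there, and we fill it in with the strip $I_i\times\beta$.

In the coordinates \eqref{clasp} at a clasp, $\gamma^\omega$ is $m_i\times m_j\times[-2,2]$, up to orientation. We fill it in with
\[
I_i\times m_j\times[0,2]\ +\ I_i\times I_j\times\{0\}\ +\ m_i\times I_j\times[-2,0].
\]
This chain misses $L_i=\{x=0,z=-1\}$ and $L_j=\{y=0,z=1\}$. The terms of its boundary at $z=0$ cancel, leaving
\[
m_i\times m_j\times[-2,2]\ -\ I_i\times m_j\times\{2\}\ +\ m_i\times I_j\times\{-2\}.
\]
Above $z=1$ the surface $S_j$ has ended, so the two points of $m_j$ can be slid together, and their weights add up to $1$. Thus the end at $z=2$ joins the strip along $S_i$. In the same way, the end at $z=-2$ joins the strip along $S_j$.
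\end{proof}

\subsection{The intersection form}

Let $N_L$ be the result of zero surgery on $L\subset N$, and let $\overline N$ be a copy of $N$ with the opposite orientation. Define
\[
P=N_L\cup_\bdry\overline N,\qquad W=(P\times[0,1])\cup B^4,
\]
where $\overline N\times\{1\}$ is identified with $N\subset\bdry B^4$. Then $\bdry W=M(L)\sqcup-P$. Because the linking numbers vanish, the $\Z^n$-cover extends over $N_L$. We extend it trivially over $\overline N$ and $B^4$.

\begin{lemma}\label{W}
We have $\sigma(W)=0$ and $\sigma(W,\alpha_\omega)=\sigma_L(\omega)$.
\end{lemma}

\begin{proof}
With coefficients in either $\C$ or $\C_\omega$, excision gives
\[
H_2(W,P)\cong H_2(B^4,N;\C)\cong H_1(S;\C).
\]
Hence there is an exact sequence
\begin{equation}\label{sequence}
H_2(P)\longrightarrow H_2(W)\longrightarrow H_1(S;\C)\longrightarrow H_1(P),
\end{equation}
whose last map is induced by $\overline N\subset P$. The image of $H_2(P)$ lies in the radical of the intersection form.

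Take untwisted coefficients first. Each $L_i$ is null-homologous in $N$, so folding $\overline N$ onto $N$ induces a map $H_1(P)\to H_1(N)$. This is a left inverse to the last map in \eqref{sequence}. So $H_2(P)\to H_2(W)$ is onto, and $\sigma(W)=0$.

Now take coefficients in $\C_\omega$, and place all push-offs on $\bdry N$. For a curve $c\subset S^3$, let $D(c)$ be a properly embedded surface in $B^4$ bounded by $c$. Capping off $\sum_\eps p_\eps D(\gamma^\eps)$ with the chain of Lemma~\ref{weighted}, placed in $N_L\times\{1\}$, gives a 2-cycle $u_\gamma$. Its image in $H_1(S;\C)$ is $\sum_\eps p_\eps[\gamma]=[\gamma]$. So the $u_\gamma$ form a basis of $H_2(W)$ modulo the image of $H_2(P)$, and the last map in \eqref{sequence} is zero.

To compute $u_\gamma\cdot u_\delta$ we may replace $u_\delta$ by any cycle with the same image in $H_1(S;\C)$. Take $D(\delta)$, continue it by $\delta\times[0,1]\subset\overline N\times[0,1]$, and cap it off in $P\times\{0\}$. This cycle meets $u_\gamma$ only inside $B^4$, where intersection numbers are linking numbers. Therefore
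\[
u_\gamma\cdot u_\delta=\sum_\eps p_\eps\lk(\gamma^\eps,\delta).
\]
By \eqref{weights}, this matrix has signature $\sigma_L(\omega)$.
\end{proof}

\subsection{Cancelling the clasps}

Let $Y$ be a closed oriented 3-manifold containing two disjoint copies of $T^2\times[-1,1]$, embedded with opposite orientations. Attaching the \textbf{toral handle} $T^2\times[-1,1]\times[0,1]$ to $Y\times[0,1]$ along them gives a cobordism $Z$. Its other end is obtained by cutting $Y$ along the two tori and regluing crosswise. For any coefficient system on $Z$, excision gives
\begin{equation}\label{toral}
H_2(Z,Y)\cong H_1(T^2).
\end{equation}
If the torus is acyclic for that system, then the corresponding signature of $Z$ vanishes.

\begin{proof}[Proof of Lemma~\ref{V}]
We first identify $P$, which is zero surgery on $L$ in the double of $N$. At each clasp, cut off from the two surfaces the half-disks containing it. This decomposes $(N,S)$ into pieces of two kinds, joined by 1-handles that each contain a band. One kind is a thickened copy of $S_i$. The other is a ball containing two clasped disks, which are bounded by a Hopf link.

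After doubling, the link exteriors in these pieces are $S_i\times S^1$ and $T^2\times[-1,1]$ respectively. The 1-handles become connected sums, which glue the exteriors along meridional annuli. Let $T_c$ be the middle torus of the Hopf link exterior at the clasp $c$. Each side of $T_c$ is the product of a punctured disk with a meridian. Finally, the surgery caps off each $\bdry S_i$ with a disk.

Thus cutting $P$ along the tori $T_c$ leaves products $S_i^\circ\times S^1$. Here $S_i^\circ$ is the capped-off $S_i$ with one hole for each clasp on it, and the circle factor is $\mu_i$. If $c$ joins $S_i$ to $S_j$ and has sign $\pm1$, then $H_1(T_c)$ has basis $\mu_i,\mu_j$. The boundary circles of $S_i^\circ$ and $S_j^\circ$ on $T_c$ are $\mp\mu_j$ and $\mp\mu_i$.

Since $\lk(L_i,L_j)=0$, the clasps between $S_i$ and $S_j$ can be arranged in pairs $c,c'$ of opposite sign. For each pair, attach a toral handle joining $T_c$ to $T_{c'}$, matching $\mu_i$ with $\mu_i$, $\mu_j$ with $\mu_j$, and the side of $S_i^\circ$ with the side of $S_i^\circ$. The signs make the resulting cobordism $Z$ oriented. Its other end is $\bigsqcup_i\Sigma_i\times S^1$, where $\Sigma_i$ is $S_i^\circ$ with the paired holes joined by tubes. The $\Z^n$-cover extends over $Z$, because it agrees on paired tori.

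Since $\omega_i\ne1$, each $T_c$ is acyclic with coefficients in $\C_\omega$, so $\sigma(Z,\alpha_\omega)=0$. With untwisted coefficients, \eqref{toral} shows that $H_2(Z,P)$ has two generators for each handle, corresponding to $\mu_i$ and $\mu_j$. The first is represented by a torus $\ell\times S^1\subset\Sigma_i\times S^1$, where $\ell$ runs once through the corresponding tube and through no other. The second is represented likewise in $\Sigma_j\times S^1$. So $H_2(Z)$ is carried by $\bdry Z$, and $\sigma(Z)=0$. By Lemma~\ref{W}, the union $V$ of $W$ and $Z$ along $P$ has the required properties.
\end{proof}

\section{Characters with some $\omega_i=1$}\label{extend}

\begin{definition}\label{extension}
Let $L'$ be the $2n$-component link whose components $i$ and $n+i$ are zero-framed parallel copies of $L_i$, both oriented as $L_i$ is. For $\omega\in\T^n$, choose $z\in\T_*^{2n}$ with $z_iz_{n+i}=\omega_i$ for all $i$, and set $\widehat\sigma_L(\omega)=\sigma_{L'}(z)$.
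\end{definition}

In \cite{D2} a particular $z$ is fixed and the second copy is reversed; with that orientation, $z_{n+i}$ should be replaced by its inverse. The proof below shows that the choice of $z$ does not matter.

\begin{proof}[Proof of Theorem~\ref{unitary}]
Inside a solid torus $U_i$ containing both copies of $L_i$, slide one copy over the other to turn it into a split zero-framed unknot. This gives
\[
M(L')\cong M(L)\,\#\,n(S^2\times S^1).
\]
The meridian of $U_i$ is homologous to the sum of the meridians of the two copies, so $\alpha_z$ restricts to $\alpha_\omega$ on the first summand. The other summands contribute nothing, by Proposition~\ref{vanish}. Applying \eqref{open} to $L'$, we get
\[
\rho(M(L),\alpha_\omega)=\rho(M(L'),\alpha_z)=\sigma_{L'}(z)=\widehat\sigma_L(\omega).
\]
Comparison with \eqref{open} for $L$ gives the second claim.
\end{proof}

\section{Passing to $L^2$-$\rho$-invariants}\label{fourier}

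\begin{proof}[Proof of Theorem~\ref{L2}]
The group $\T_A$ is the dual of $A$. The measure $d\omega=d\lambda/\lambda(\T_A)$ is translation invariant, so it is the Haar probability measure. By \eqref{rhoV} and Theorem~\ref{unitary}, it suffices to show that
\begin{equation}\label{average}
\sigma^{(2)}(V,\phi)=\int_{\T_A}\sigma(V,\alpha_\omega)\,d\omega .
\end{equation}

Triangulate $V$ and consider the 2-cochains of $(V,\bdry V)$ with coefficients in $\ell^2A$. The coboundary $d$ and the Hermitian part $Q$ of the cup product pairing are finite matrices over $\C[A]$. Let $\Pi$ be the orthogonal projection onto $\ker d$. On cocycles, $Q$ has the coboundaries in its radical and induces the intersection form. So, by the combinatorial definition of the $L^2$-signature \cite{LS},
\[
\sigma^{(2)}(V,\phi)=\tr_A\sgn(\Pi Q\Pi),
\]
where $\tr_A$ is the von Neumann trace. In the same way $\sigma(V,\alpha_\omega)=\tr\sgn(\Pi_\omega Q_\omega\Pi_\omega)$, where $d_\omega$ and $Q_\omega$ are the matrices evaluated at $\omega$ and $\Pi_\omega$ is the projection onto $\ker d_\omega$.

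The Fourier transform $\ell^2A\cong L^2(\T_A)$ turns $d$ and $Q$ into multiplication by $d_\omega$ and $Q_\omega$. Borel functions of self-adjoint multiplication operators are computed pointwise. This applies to $\Pi$, which is a function of $d^*d$, and then to $\sgn(\Pi Q\Pi)$. Finally, $\tr_A$ becomes $\int_{\T_A}\tr(\cdot)\,d\omega$. This proves \eqref{average}, including the measurability of its integrand.
\end{proof}

\section{Products of a surface and a circle}\label{product}

Proposition~\ref{vanish} is known; see \cite[Section 5]{D2}, which treats residually finite groups, and \cite[Lemma 4.2]{CNT}. The abelian case, which is all we need, follows from a symmetry.

\begin{proof}[Proof of Proposition~\ref{vanish}]
The product of a hyperelliptic involution of $\Sigma$ with a reflection of $S^1$ reverses the orientation of $M=\Sigma\times S^1$ and acts as $-1$ on $H_1(M)$. Hence $\rho(M,\alpha)=-\rho(M,\overline\alpha)=-\rho(M,\alpha)$. Likewise $\rho^{(2)}(M,\phi)=-\rho^{(2)}(M,-\phi)=-\rho^{(2)}(M,\phi)$.
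\end{proof}

\section{Application: the twist knots}\label{application}

The zero surgery on a twist knot is obtained from $T^3$ by two surgeries. We use toral handles to show that their contributions to $\rho^1$ add, and then evaluate each contribution in a manifold whose coefficient system is abelian. The additivity is modelled on Meyer's signature cocycle \cite{Mey} and its relation to $\rho$-invariants \cite{CHH}.

Besides the facts in Section~\ref{facts}, we use three known results.
\begin{enumerate}
\item[(a)] Knots of finite algebraic order with distinct irreducible Alexander polynomials and nonzero $\rho^1$ are linearly independent in the topological concordance group \cite[Corollary 4.4]{D1}.
\item[(b)] If $\psi:\pi_1M\to\Z/n$ is onto, $\widetilde M$ is the associated cover, and $\ker\phi\subseteq\ker\psi$, then
\[
\rho^{(2)}(\widetilde M,\phi)=n\bigl(\rho^{(2)}(M,\phi)-\rho^{(2)}(M,\psi)\bigr).
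\]
This is immediate from the definition in \cite{ChG}, in which the $L^2$-$\eta$-invariant is an integral over a fundamental domain.
\item[(c)] For $+n$ surgery on the unknot, the character sending the meridian to $e^{2\pi ik/n}$, $0<k<n$, has $\rho$-invariant $2k(n-k)/n-1$ \cite[Lemma 3.1]{CG}.
\end{enumerate}

Let $F$ be a torus with standard curves $a$ and $b$. A \textbf{letter} $(c,k)$ consists of an essential simple closed curve $c\subset F$ and a nonzero integer $k$. Given a word $w$ in such letters, place its curves in successive levels of $F\times[0,1]$. Perform surgery on them with the given coefficients, measured against the level tori, and call the result $X(w)$. Gluing the two ends of $X(w)$ gives a manifold $Y(w)$, which is a surgery on $T^3$. Let $s(w)$ be the signature of the trace of this surgery.

For a single letter, the meridian $\mu$ satisfies $c+k\mu=0$ in homology, and the two copies of a curve dual to $c$ differ by $\pm\mu$. So both ends of $X(c,k)$ carry its rational first homology isomorphically. They differ by the transvection of $H_1(F;\Q)=\Q^2$ along $c$ with parameter $1/k$, for a fixed sign convention. Let $h(w)$ be the composite of these transvections along $w$. Abelianizing $\pi_1X(w)$ then defines
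\[
\phi_w:\pi_1Y(w)\longrightarrow\Q^2\rtimes_{h(w)}\Z,
\]
and we set
\[
g(w)=\rho^{(2)}(Y(w),\phi_w)+s(w).
\]

\begin{lemma}\label{additive}
For all words $w$ and $w'$ we have $g(ww')=g(w)+g(w')$.
\end{lemma}

\begin{proof}
Join the copies of $F\times\{0\}$ in $Y(w)$ and $Y(w')$ by a toral handle. This gives a cobordism $Z$ to $Y(ww')$. The maps $\phi_w$ and $\phi_{w'}$ combine to give $\pi_1Z\to\Q^2\rtimes\langle t,t'\rangle$, where the free generators $t$ and $t'$ act by $h(w)$ and $h(w')$. On $Y(ww')$ this has the same kernel as $\phi_{ww'}$. It is injective on $\pi_1F$, so $F$ is $L^2$-acyclic, and $\sigma^{(2)}(Z)=0$ by \eqref{toral}.

Starting from $T^3\sqcup T^3$, we may attach the 2-handles and the toral handle in either order. Attaching the toral handle first gives the product of $F$ with a pair of pants, which has signature zero. So $s(w)+s(w')+\sigma(Z)=s(ww')$. The lemma now follows from \eqref{defect}.
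\end{proof}

Any two essential curves on $F$ differ by an orientation preserving diffeomorphism, so $g(c,k)$ depends only on $k$. Call it $g(k)$. Reflecting $[0,1]$ shows that $g(-k)=-g(k)$.

\begin{lemma}\label{values}
For $n\ge1$ we have $g(n)=\dfrac{n^2+1}{3n}$.
\end{lemma}

\begin{proof}
First let $w=\bigl((a,-1)(b,-1)\bigr)^6$. The trace of this surgery is the elliptic surface $\C P^2\#9\overline{\C P}{}^2$ with neighborhoods of two regular fibers removed \cite[Chapter 8]{GS}. So $s(w)=-8$ and $Y(w)=T^3$, and $\phi_w$ has abelian image. By Proposition~\ref{vanish} and Lemma~\ref{additive}, $12g(-1)=-8$. Thus $g(1)=2/3$.

Now let $n\ge2$, $w=(a,n)^n(a,-1)$ and $Y=Y(w)$. We view $T^3$ as zero surgery on the Borromean rings $B_1\cup B_2\cup B_3$, with $a$ and $b$ meridians of $B_1$ and $B_2$. Modulo $H_2(T^3)$, the intersection form of the trace is the restriction of $\operatorname{diag}(n,\dots,n,-1)$ to the vectors with coordinate sum zero. It is represented by $nI-J$, where $J$ is the $n\times n$ matrix of ones. Hence $s(w)=n-1$.

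The parameters of the transvections sum to zero, so $h(w)=1$. The image of $\phi_w$ is therefore free abelian, with basis $\mu=-a/n$, $b$ and the generator of $\Z$. Let $\psi:\pi_1Y\to\Z/n$ be the coefficient of $\mu$, reduced modulo $n$.

The manifold $Y$ is Seifert fibered with regular fiber $a$. It has $n$ exceptional fibers, each of multiplicity $n$ and mapping to $\pm\mu$. Since $\psi$ kills $a$ and sends each exceptional fiber to a generator, the associated cover $\widetilde Y$ is a circle bundle. Its fiber has infinite order in homology, so $\widetilde Y=\Sigma\times S^1$. Proposition~\ref{vanish} and (b) give
\[
\rho^{(2)}(Y,\phi_w)=\rho^{(2)}(Y,\psi).
\]

Attach a 2-handle to $Y\times[0,1]$ along a regular fiber, with the framing given by nearby fibers. The map $\psi$ extends over this cobordism. The cobordism has zero intersection form, since $a$ has infinite order in $H_1(Y)$. So does its $n$-fold cover, which is obtained from $\Sigma\times S^1\times[0,1]$ by attaching 2-handles along $n$ fibers with the product framing. Thus $\rho^{(2)}(\cdot,\psi)$ is the same at both ends.

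In the surgery diagram the new curve is a zero-framed meridian of $B_1$, so it cancels $B_1$. What remains is an unlink with framings $-1,0,0$ and $n$ further components of framing $n$. On the meridians of these $n$ components, $\psi$ is a generator. An $L^2$-$\rho$-invariant for $\Z/n$ is the average of the $\rho$-invariants over all characters of $\Z/n$, so (c) gives
\[
\rho^{(2)}(Y,\psi)=n\cdot\frac1n\sum_{k=1}^{n-1}\Bigl(\frac{2k(n-k)}{n}-1\Bigr)=\frac{n^2-1}{3}-(n-1).
\]
Adding $s(w)$, we find that $ng(n)-g(1)=g(w)=(n^2-1)/3$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twist}]
The knot $T_n$ is the image of $B_3$ after $-1/n$ surgery on $B_1$ and $+1$ surgery on $B_2$. Surgery with coefficient $-1/k$ is the same as zero surgery together with a $k$-framed meridian. Hence $M(T_n)=Y(w)$ for $w=(a,n)(b,-1)$.

The infinite cyclic cover of $Y(w)$ is a chain of copies of $X(w)$, so $\Q^2$ is the rational Alexander module of $T_n$. The integral Alexander module has no $\Z$-torsion, so $\ker\phi_w$ is the second derived subgroup. Since $a$ and $b$ are independent in $H_1(T^3)$, we have $s(w)=0$. Therefore
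\[
\rho^1(T_n)=g(n)+g(-1)=\frac{n^2+1}{3n}-\frac23=\frac{(n-1)^2}{3n}.
\]
This is nonzero for $n>1$. The Alexander polynomials $nt^2-(2n+1)t+n$ are distinct, and they are irreducible when $4n+1$ is not a square. Linear independence now follows from (a).
\end{proof}

\end{document}
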